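\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\BH}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tmin}{\otimes_{\min}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cr}{C^*_{\mathrm r}}

\title{Transfer of local reflexivity and its failure for tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a unital $C^*$-algebra is locally reflexive if its unitaries
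can be approximated weakly, finitely many at a time, by completely positive
images of contractions in locally reflexive $C^*$-algebras. This extends the
co-amenability transfer theorem of Zhao and Dong. We then disprove two natural
further extensions. There is a finitely generated group $G$ such that $\Cr(G)$
is locally reflexive and $\Cr(G)\tmin\Cr(G)$ is not. There is also a
$C^*$-algebra that is not locally reflexive, although all its
finite-dimensional subspaces embed almost completely isometrically into
locally reflexive $C^*$-algebras.
\end{abstract}

\section{Introduction}

A $C^*$-algebra $A$ is locally reflexive when complete contractions from
finite-dimensional operator spaces into $A^{**}$ are point-weak$^*$ limits of
complete contractions into $A$ \cite{EH}. By a theorem of Kirchberg, exact
$C^*$-algebras have this property \cite[Chapter~9]{BO}. Zhao and Dong
\cite[Theorem~1.1]{ZD1} proved that it passes from $A$ to $B$ along a unital
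inclusion for which $A^{**}\subset B^{**}$ is \emph{co-amenable}, meaning that
$(B^{**})'$ is the range of a conditional expectation on $(A^{**})'$ in the
standard representation. They deduced that $A\tmin D$ is locally reflexive
whenever $A$ is locally reflexive and $D$ is exact. In \cite{ZD2} they showed
that local reflexivity does not imply exactness.

Our first result removes the inclusion from their transfer theorem.

\begin{theorem}[Completely positive transfer]\label{thm:transfer}
Let $B$ be a unital $C^*$-algebra. Suppose that for every finite set $U$ of
unitaries in $B$, every state $\varphi$ and every $\varepsilon>0$ there are a
locally reflexive $C^*$-algebra $A$, a completely positive contraction
$\beta\colon A\to B$ and contractions $a_u\in A$ with
\[
 \operatorname{Re}\varphi(u^*\beta(a_u))>1-\varepsilon\qquad(u\in U).
\]
Then $B$ is locally reflexive.
\end{theorem}

The algebra $A$ may vary, no map from $B$ to $A$ is required, and only elements
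of $B$ have to be approximated. The statement contains both the transfer theorem
and the local approximation theorem of \cite{ZD1}. It also extends their result
on amenable groups to the largest possible class of countable groups.

\begin{corollary}\label{cor:exact}
A countable group $G$ is exact if and only if $A\rtimes_{\mathrm r}G$ is locally
reflexive for every action of $G$ on a locally reflexive $C^*$-algebra $A$.
\end{corollary}

The corresponding goal for tensor products is to assume only that both factors
are locally reflexive. This case is left untreated in \cite{ZD1}; see the proof
of Corollary~5.2 there. Our main result shows that permanence fails.

\begin{theorem}[Tensor products]\label{thm:tensor}
\leavevmode
\begin{enumerate}
\item[\rm(a)] There are finitely generated groups $G_1,G_2,G_3$ such that each
$\Cr(G_t)$ is locally reflexive and $\Cr(G_1\times G_2\times G_3)$ is not.
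\item[\rm(b)] There is a finitely generated group $G$ such that $\Cr(G)$ is
simple, has a unique tracial state and is locally reflexive, while
$\Cr(G)\tmin\Cr(G)$ is not locally reflexive.
\end{enumerate}
\end{theorem}

Kirchberg's theorem suggests another extension of Theorem~\ref{thm:transfer},
in which $\beta$ takes values in $\BH(H)\supset B$. When the algebras $A$ are
matrix algebras and the approximation is in norm, this hypothesis gives
exactness and hence local reflexivity. For general $A$ it is not sufficient.

\begin{theorem}[Finite-dimensional subspaces]\label{thm:local}
There is a separable unital $C^*$-algebra $B$ that is not locally reflexive and
has the following property. For every finite-dimensional $E\subset B$ and
$\varepsilon>0$ there is a unital $*$-homomorphism $\alpha$ from $B$ to a
locally reflexive $C^*$-algebra which is injective on $E$ and satisfies
$\|(\alpha|_E)^{-1}\|_{\mathrm{cb}}\le1+\varepsilon$.
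\end{theorem}

If $E$ is an operator system, then $(\alpha|_E)^{-1}$ is close to the
restriction of a unital completely positive map into $\BH(H)$
\cite[Appendix~B]{BO}. So in Theorem~\ref{thm:transfer} the range of $\beta$
cannot be enlarged to $\BH(H)$. We do not decide whether $D$ must be exact if
$A\tmin D$ is locally reflexive for every locally reflexive $A$.

The proof of Theorem~\ref{thm:transfer} applies the theorem of Zhao and Dong to
a Hilbert module version of their diagonal inclusion \cite[Lemma~4.3]{ZD1}.
Sato's one-way approximation property \cite[Theorem~5.1]{Sat} is the analogous
criterion for nuclearity. The converse half of Corollary~\ref{cor:exact} is due
to Dong and Dong \cite{DD}.

The other two theorems use graphical small cancellation groups, with labellings
obtained from the local lemma as in Osajda's work \cite{Osa}. The closest
earlier result is \cite{ZD2}. Sparsity of small sets, random forests and an
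extra random colouring already appear in the proof of local reflexivity given
there. That proof is set up for relators satisfying an additive energy bound
\cite[Lemma~2.2]{ZD2} which fails for ours. Our main relators are covers of
degree about $N^{0.4}$ of graphs with at most $N$ vertices. In the product of
the three groups the degree becomes about $N^{1.2}$. This exceeds $N$, and
local reflexivity then fails by a variant of the expander argument of
\cite{HLS}. To keep each factor locally reflexive we add auxiliary relators
that reproduce all correlations of rank at most $N^{0.4}$. They are found by
concentration of measure.

\section{Local reflexivity and admissible functionals}

Local reflexivity passes to subalgebras, quotients, unitizations, finite direct
sums, inductive limits and tensor products with exact algebras
\cite[Lemma~2.2 and Corollary~1.2]{ZD1}. For unital $A$ and $D$, let
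$j\colon A^{**}\odot D\to(A\tmin D)^{**}$ be the canonical $*$-homomorphism,
normal in the first variable. Then $A$ is locally reflexive if and only if $j$
is contractive for the minimal norm for every $D$ \cite[\S5]{EH}.

\begin{definition}
A positive functional $\omega$ on $A\tmin D$ is \emph{admissible} if
$\omega\circ j$ is bounded for the minimal norm. We also call a vector $\xi$
admissible if its vector functional $\omega_\xi$ is.
\end{definition}

In this case $\omega\circ j$ extends to a positive functional on
$A^{**}\tmin D$. Let $z$ be the supremum of the spectral projections
$1_{(\|x\|^2,\infty)}(j(x^*x))$, for $x\in A^{**}\odot D$. Considering the
moments of $x^*x$, we see that $\omega$ is admissible exactly when
$\omega(z)=0$. If $\omega$ is admissible, so is $\omega(y^*\cdot y)$ for
$y\in A\tmin D$. Hence $z$ is central. It follows that the admissible vectors
of a representation form a closed invariant subspace, and that
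\begin{equation}\label{eq:hereditary}
 \omega\le\omega'+\omega''\text{ with }\omega''\text{ admissible}
 \quad\Longrightarrow\quad \omega(z\,\cdot\,)\le\omega'.
\end{equation}
The algebra $A$ is locally reflexive if and only if all states are admissible
for all $D$.

We realize $\Cr(G)$ by the right regular representation
$\rho(g)\xi(x)=\xi(xg)$, and we fix a faithful unital representation
$D\subset\BH(K)$.

\begin{lemma}\label{lem:admissible}
The following functionals on $A\tmin D$ are admissible.
\begin{enumerate}
\item[\rm(i)] The functionals $\omega'\circ(\theta\otimes\id)$, where $\theta$
is a unital completely positive map into a nuclear algebra $\mathcal N$ and
$\omega'$ is positive on $\mathcal N\tmin D$.
\item[\rm(ii)] The vector functionals of a representation in which the image of
$A$ lies in an injective von Neumann algebra commuting with the image of $D$.
\item[\rm(iii)] For $A=\Cr(G)$ and fixed $r$, the weak$^*$ limits of convex
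combinations of functionals $\omega_\xi$, where $\xi\in\ell^2(G,K)$,
$\|\xi\|\le1$ and $\sum_g|\omega_\xi(\rho(g)\otimes1)|^2\le r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\theta^{**}\otimes\id$ is contractive for the minimal norms and
$\mathcal N$ is locally reflexive. Part (ii) holds because an injective von
Neumann algebra $Q$ is semidiscrete, so that the product map on $Q\odot Q'$ is
contractive for the minimal norm.

In (iii), the convex combinations are defined on $M\tmin D$, where
$M=\rho(G)''$. Their values on $a\otimes1$, for $a\in M$, are bounded by
$r\|a\|_2$. A cluster point $\omega'$ satisfies the same bound, so it is normal
on $M\otimes1$. By the Cauchy--Schwarz inequality it is normal in the first
variable. Thus $\omega\circ j$ is the composite of $\omega'$ with the canonical
map $A^{**}\odot D\to M\tmin D$.
\end{proof}

\section{Proof of the transfer theorem}

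\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We apply the hypothesis to averages of finitely many states. This gives a net
of data $(A_i,\beta_i,a_{i,u})$ such that
$\varphi(u^*\beta_i(a_{i,u}))\to1$ for every state $\varphi$ and every unitary
$u$. After adjoining units, we may assume that $\beta_i$ is unital. By the
Stinespring construction for Hilbert modules \cite[Chapter~5]{Lan}, $A_i$ acts
on a Hilbert $B$-module $\mathcal E_i$ containing a vector $\xi_i$ with
$\beta_i(a)=\langle\xi_i,a\xi_i\rangle$. Put
$\mathcal E=\bigoplus_i\mathcal E_i$. Let $A\subset\mathcal L(\mathcal E)$ be
generated by the identity and the image of the $c_0$-sum of the $A_i$. It is
locally reflexive. The algebra $B_1=A+\mathcal K(\mathcal E)$ contains $B$ as a
corner of $\mathcal K(\mathcal E)$. By \cite[Theorem~1.1]{ZD1}, it is enough to
show that $A^{**}\subset B_1^{**}$ is co-amenable.

Write the standard representation space of $B_1^{**}$ as $H_1\oplus H_0$, where
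$H_1$ is the essential subspace of $\mathcal K(\mathcal E)$. As $\mathcal E$ is
full, $H_1=\mathcal E\otimes_\pi H$ for a representation $\pi$ of $B$ on some
$H$. The algebras $A$ and $B_1$ have the same image on $H_0$, and so
\[
 B_1'=(1\otimes\pi(B)')\oplus(A|_{H_0})'.
\]
Define isometries $V_i\colon H\to H_1$ by $V_i\eta=\xi_i\otimes\eta$. We have
$\langle a_{i,u}V_i\eta,V_i\pi(u)\eta\rangle\to\|\eta\|^2$. Since $a_{i,u}$ is
a contraction,
\[
 \|a_{i,u}V_i\eta-V_i\pi(u)\eta\|\to0,\qquad
 \|a_{i,u}^*V_i\pi(u)\eta-V_i\eta\|\to0 .
\]
For $T\in A'$, let $y(T)$ be the ultraweak limit of $V_i^*TV_i$ along a fixed
cofinal ultrafilter. Then
\[
 \langle y(T)\pi(u)\eta,\pi(u)\eta'\rangle
 =\lim_i\langle TV_i\eta,a_{i,u}^*V_i\pi(u)\eta'\rangle
 =\langle y(T)\eta,\eta'\rangle .
\]
Hence $y(T)\in\pi(B)'$. Also $y(1\otimes T_0)=T_0$ for $T_0\in\pi(B)'$. The
direct sum of $1\otimes y(T)$ and the compression of $T$ to $H_0$ therefore
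defines a conditional expectation from $A'$ onto $B_1'$.
\end{proof}

A co-amenable inclusion $A^{**}\subset B^{**}$ with $A$ locally reflexive
satisfies our hypothesis. Indeed, \cite[Lemma~3.1]{ZD1} approximates unitaries
by elements $v^*av$, with contractions $a\in M_n(A^{**})$ and
$v\in M_{n,1}(B^{**})$. Kaplansky density moves $v$ into $M_{n,1}(B)$ and then
$a$ into $M_n(A)$. For local approximation by subalgebras, take $\beta$ to be
the inclusion.

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Let $G$ be exact. We may assume that $A$ is unital. Choose a compact space $X$
with an amenable action of $G$, and put $B=(A\otimes C(X))\rtimes_{\mathrm r}G$.
The identity of $B$ is a point-norm limit of completely positive factorizations
through matrix algebras over $A\otimes C(X)$
\cite[\S4.3 and Theorem~5.1.7]{BO}. So $B$ and its subalgebra
$A\rtimes_{\mathrm r}G$ are locally reflexive. If $G$ is not exact, then
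$C(\{\pm1\}^G)\rtimes_{\mathrm r}G$ is not locally reflexive
\cite[Theorem~5.3]{DD}.
\end{proof}

\section{Graphs, labellings, and groups}

Throughout, $d=100$ and $\delta_0=1/(8d)$. Paths do not backtrack. A path $p$
runs from $p^-$ to $p^+$, and $B(x,r)$ denotes a closed ball.

\subsection{Sparse graphs and their covers}

Let $X$ be a graph, $\Delta$ an elementary abelian $2$-group and
$a\colon E(X)\to\Delta$ a map. The associated \emph{cover} has vertex set
$V(X)\times\Delta$, and $(u,\gamma)$ is joined to $(v,\gamma a(uv))$. Its
adjacency matrix is the direct sum, over the characters $\chi$ of $\Delta$, of
the adjacency matrices of $X$ with signs $\chi\circ a$. For an even integer $N$
put
\[
 k=\Big\lfloor\frac{\log N}{200\log(4d)}\Big\rfloor,\qquad
 J=2^{\lfloor0.4\log_2N\rfloor},
\]
and let $\Lambda$ be the elementary abelian group of order $J$. Note that
$N\le e^{O(k)}$.

\begin{lemma}\label{lem:graph}
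Let $0<\delta\le\delta_0/2$. For all large $N$ there are a connected bipartite
graph $X$ and a map $a=(a_1,a_2,a_3)\colon E(X)\to\Lambda^3$ such that:
\begin{enumerate}
\item[\rm(X1)] $X$ has at most $N$ vertices, maximum degree at most $d$, average
degree at least $d-\delta$, and girth greater than $100k$;
\item[\rm(X2)] a subgraph with $1\le v\le N^{0.95}$ vertices has at most
$(1+\delta)(v-1)$ edges;
\item[\rm(X3)] for every nontrivial character $\chi$ of $\Lambda^3$, the
adjacency matrix with signs $\chi\circ a$ has all eigenvalues at most
$d-\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $d$ independent random perfect matchings between two sets of size $N/2$.
The expected number of cycles of length at most $100k$ is at most
$\sum_{i\le100k}(4d)^i\le2N^{1/2}$. The probability that some $v$ vertices span
$e=\lceil(1+\delta/2)v\rceil$ edges is at most
\[
 \binom Nv\binom{dv^2}{e}\Big(\frac4N\Big)^e
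 \le\big(3(12d)^2(v/N)^{\delta/2}\big)^v .
\]
The sum over $v\le N^{0.95}$ tends to zero. Delete an edge from each short
cycle and keep a component of largest average degree. This gives (X1). It also
gives (X2), because a subgraph containing a cycle has more than $100k$
vertices.

For (X3) we use the Cheeger argument; compare \cite{ACKM}. Suppose that a
signing $\sigma$ and a real unit vector $f$ satisfy
$\sum_{uv\in E(X)}2\sigma_{uv}f_uf_v>d-\delta_0$. Write $f_u=\theta_uh_u$ with
$\theta_u=\pm1$ and $h_u\ge0$. Let $E'$ consist of the edges with
$\sigma_{uv}=\theta_u\theta_v$. Then $\sum_{E'}2h_uh_v>d-\delta_0$, and so
$\sum_{E'}(h_u-h_v)^2<\delta_0$. By the Cauchy--Schwarz inequality,
\[
 \sum_{E'}2\min(h_u,h_v)^2>d-\delta_0-\sqrt{2d\delta_0}>d-1 .
\]
Integrating over the level sets of $h^2$, we find a connected set of $s$
vertices that spans at least $(d-1)s/2$ edges of $E'$. By (X2), $s>N^{0.95}$.

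There are at most $N(2d^2)^s$ choices of such a set with signs $\theta$ on it,
and the set spans at most $ds/2$ edges of $X$. If $\sigma$ is uniformly random,
each choice has the stated property with probability at most
$(3d)^{s/2}2^{-(d-1)s/2}$. The total probability is at most
$N\sum_{s>N^{0.95}}2^{-s}=o(J^{-3})$. Now choose $a$ uniformly at random and
take a union bound over $\chi$.
\end{proof}

The cover associated with $a$ is connected. Otherwise some $\chi\circ a$ with
$\chi\ne1$ would be a coboundary, and (X3) would contradict the bound on the
average degree. The covers associated with the maps $a_t$ and $\chi\circ a_t$
are its quotients, so they are connected too.

\subsection{Labellings}

Orient the edges of $X$ from one side of the bipartition to the other. A
labelling then assigns to each path a word in the labels and their inverses.
Given maps $\kappa,c\colon E(X)\to\{1,\dots,L\}$, we write $X^c$ for $X$
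labelled by $(\kappa,c)$, with alphabet $\Sigma=\{1,\dots,L\}^2$. For a signing
$\sigma$, a function $\xi\colon V(X)\to K$ and a word $w$, put
\[
 \Phi^{c,\sigma}_{\xi,w}(b)=\sum_p\sigma(p)\langle b\,\xi(p^+),\xi(p^-)\rangle
 \qquad(b\in\BH(K)).
\]
The sum is over the paths in $X^c$ with word $w$, and $\sigma(p)$ is the
product of the signs along $p$. We call $\xi$ \emph{spread} if $\|\xi\|\le1$
and $\|\xi(v)\|^2\le N^{-0.9}$ for all $v$.

\begin{lemma}\label{lem:labels}
There are an integer $L$ and data $N_n,k_n,J_n,\Lambda_n,X_n,a$ as in
Lemma~\ref{lem:graph}, with $\delta\le1/n$, $N_n\ge2^n$ and
$n\le k_n<k_{n+1}$, such that each $X_n$ carries maps $\kappa$, $c_0$ and
$c_{t,\chi}$, for $t\in\{1,2,3\}$ and $\chi\in\widehat\Lambda_n$, with the
following properties.
\begin{enumerate}
\item[\rm(L1)] For $1\le k\le k_n$, distinct paths of length $k$ whose initial
vertices are at distance at most $20k$ have distinct $\kappa$-words.
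\item[\rm(L2)] For $m<n$, no path of length $k_m$ in $X_n$ has the
$\kappa$-word of a path in $X_m$.
\item[\rm(L3)] A word of length $k_n$ is read along at most one path in the
disjoint union of $X_n^{c_0}$ and the graphs $X_n^{c_{t,\chi}}$.
\item[\rm(L4)] Let $\sigma=\chi\circ a_t$ and let $\xi\colon V(X_n)\to\C^{J_n}$
be spread. Then $(\Phi^{c_0,\sigma}_{\xi,w})_{|w|\le n}$ is within $1/n$, in the
$\ell^1$-sum of the norms, of a convex combination of tuples
$(\Phi^{c_{t,\chi},\sigma}_{\eta,w})_{|w|\le n}$ with
$\eta\colon V(X_n)\to\C^{J_n}$ spread.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on $n$, with $L$ a large absolute constant and $N=N_n$
large. Choose $\kappa$ uniformly at random. The bad events are the violations
of (L2), and the events that $\kappa(e_i)=\kappa(e_i')$ for all $i$, where
$(e_i)$ and $(e_i')$ are paths as in (L1) with $e_i\ne e_i'$ for all $i$. Each
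edge occurs in at most two of these $k$ equations. So an event of the second
kind has probability at most $L^{-k/2}$. A given path violates (L2) with
probability at most $e^{O(k_m)}L^{-k_m}$. An edge is involved in $e^{O(k)}$
events of length $k$. For large $L$, every edge $e$ therefore satisfies
\[
 \sum_{\mathcal A\ni e}2^{|\mathcal A|}\Pr(\mathcal A)\le\tfrac12,
\]
where $|\mathcal A|$ is the number of edges involved in $\mathcal A$. The local
lemma \cite[Lemma~5.1.1]{AS}, with weights $2^{|\mathcal A|}\Pr(\mathcal A)$,
gives a map $\kappa$ avoiding all bad events. The case $k=1$ shows that adjacent
edges have distinct labels. Thus paths with the same word and the same edge in
some position coincide, and (L1) follows.

Choose the colourings $c_0$ and $c_{t,\chi}$ independently and uniformly. By
(L1), a pair of paths violating (L3) either lies in two different copies of
$X_n$ or has no common edge. There are $e^{O(k_n)}$ pairs, and each has
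probability at most $L^{-k_n}$. So (L3) holds with probability tending to one.

For (L4), fix $\sigma$. For a tuple $b=(b_w)_{|w|\le n}$ of contractions in
$M_{J_n}$, put
\[
 f(c,b)=\max_{\xi\text{ spread}}\operatorname{Re}
 \sum_{|w|\le n}\Phi^{c,\sigma}_{\xi,w}(b_w).
\]
Let $\xi$ attain the maximum. Recolouring a set $I$ of edges changes the sum at
$\xi$ by at most $\sum_{e\in I}r_e$, where
$r_e=O_n(1)\sum_{\dist(v,e)\le n}\|\xi(v)\|^2$. We have
$\sum_er_e=O_n(1)$ and $\max_er_e=O_n(N^{-0.9})$, so
$\sum_er_e^2=O_n(N^{-0.9})$. Talagrand's inequality
\cite[Theorem~4.1.1]{Tal} states that
$\Pr(\mathcal A)\Pr(d_T(\cdot,\mathcal A)\ge s)\le e^{-s^2/4}$ for the convex
distance $d_T$ on a product space. It shows that $f(c,b)$ differs from its
median by more than $1/(4n)$ with probability at most
$4\exp(-N^{0.9}/O_n(1))$.

The function $f$ is $O_n(1)$-Lipschitz in $b$. It therefore suffices to control
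it on a net of $\exp(O_n(J_n^2))$ tuples, and $J_n^2\le N^{0.8}$. A union bound
shows that, with probability tending to one,
$|f(c_0,b)-f(c_{t,\chi},b)|\le1/n$ for all $b$, $t$ and $\chi$, with
$\sigma=\chi\circ a_t$. These are the support functions of two compact convex
sets, so (L4) follows from the Hahn--Banach theorem.
\end{proof}

\subsection{The groups}

A family of labelled graphs, called \emph{relators}, defines the group
generated by $\Sigma$ in which the words of all closed paths are trivial. For
$t=1,2,3$, let $G_t$ have the following relators of \emph{level} $n$, for every
$n\ge1$:
\begin{itemize}
\item the \emph{main} relator, the cover of $X_n^{c_0}$ associated with
$a_t\colon E(X_n)\to\Lambda_n$;
\item for each $\chi\in\widehat\Lambda_n$, the \emph{auxiliary} relator, the
cover of $X_n^{c_{t,\chi}}$ associated with
$\chi\circ a_t\colon E(X_n)\to\chi(\Lambda_n)$.
\end{itemize}
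For $m\ge1$, let $H_m$ have the relators $X_n^{c_0}$ with $n\ge m$. All
relators except the main ones have a deck group of order at most two.

Let $G$ be one of these groups. Its Cayley graph, with edges $\{x,xs\}$, is
bipartite. By (L2) and (L3), a path of length $k_n$ in a relator of level $n$
is determined by its word, among all paths in all relators, up to a deck
transformation. Hence the presentation satisfies the graphical condition
$Gr'(1/100)$. A \emph{cell} is a label-preserving image $C$ of a relator in the
Cayley graph. We write $k(C)=k_n$ if it has level $n$. Its deck transformations
are left translations. We need three facts.
\begin{enumerate}
\item[\rm(C1)] Cells are isometrically embedded and convex
\cite[Lemma~2.15]{GS}.
\item[\rm(C2)] A path contained in two distinct cells $C,C'$ is shorter than
$\min\{k(C),k(C')\}$.
\item[\rm(C3)] Two geodesics with the same endpoints that form a simple closed
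curve are the sides of a \emph{ladder}. That is, they decompose as
$\alpha_1\cdots\alpha_l$ and $\alpha_1'\cdots\alpha_l'$, where $\alpha_i$ and
$\alpha_i'$ lie in a cell $C_i$ and have length at least $48k(C_i)$.
\end{enumerate}
Fact (C2) holds because such a path of length $k(C)$ would determine its cell.
For (C3), Strebel's classification of bigons
\cite[Lemma~2.4 and Theorem~2.12]{GS} gives a decomposition in which $\alpha_i$,
$\alpha_i'$ and at most two pieces form a simple cycle in $C_i$. The pieces are
shorter than $k(C_i)$. As both sides are geodesic, $|\alpha_i|$ and
$|\alpha_i'|$ differ by at most $2k(C_i)$. The cycle is longer than
$100k(C_i)$, which gives the bound.

\section{Local reflexivity of the group algebras}

In this section $G$ is one of the groups $G_t$ or $H_m$, and $A=\Cr(G)$.

\subsection{Functionals carried by large cells}

Let $C$ be a cell covering $X_n^c$, with deck group $\Delta$. Given a character
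$\chi$ of $\Delta$ and $\xi\colon V(X_n)\to K$ with $\|\xi\|\le1$, consider the
vector
\[
 (v,\gamma)\longmapsto|\Delta|^{-1/2}\chi(\gamma)\xi(v)
\]
in $\ell^2(C,K)\subset\ell^2(G,K)$. We call it an \emph{elementary vector} of
level $n$ and denote it by $\xi$ as well. Left translations commute with $A$.
So the functional of a vector of norm at most one supported in $C$ is a sum of
functionals of elementary vectors, one for each character.

Let $\sigma$ be the signing of $X_n$ determined by $\chi$. By (C1),
\begin{equation}\label{eq:short}
 \omega_\xi(\rho(g)\otimes b)=\sum_w\Phi^{c,\sigma}_{\xi,w}(b)
 \qquad(|g|\le10k_n),
\end{equation}
where $w$ ranges over the geodesic words for $g$. If one of these words is read
in $C$, then it is the only geodesic word for $g$, by convexity and the girth
bound.

If $|g|>k_n$, then (C1) and (L3) show that the pairs $(x,xg)$ in $C$ form at
most one $\Delta$-orbit. If this orbit lies over $(u,v)$, then
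$\omega_\xi(\rho(g)\otimes1)=\pm\langle\xi(v),\xi(u)\rangle$. Each $(u,v)$
arises from at most $|\Delta|$ elements $g$. Hence
\begin{equation}\label{eq:long}
 \sum_{|g|>k_n}|\omega_\xi(\rho(g)\otimes1)|^2
 \le|\Delta|\sum_{u,v}|\langle\xi(u),\xi(v)\rangle|^2
 =|\Delta|\Tr(T_\xi^2),
\end{equation}
where $T_\xi=\sum_v\langle\,\cdot\,,\xi(v)\rangle\xi(v)\in\BH(K)$.

The balls of radius $10k(C)$ in the cells $C$ are isometrically embedded trees.
Compression to their disjoint union is a unital completely positive map
$\theta$ from $A$ into the uniform Roe algebra $\mathcal N$ of a forest of
bounded degree. Such a forest has property~A, so $\mathcal N$ is nuclear
\cite[\S5.5]{BO}. Let $\mathcal T$ be the set of functionals
$\omega'\circ(\theta\otimes\id)$ with $\omega'\ge0$ and $\|\omega'\|\le1$. It is
convex and weak$^*$ compact, and its elements are admissible by
Lemma~\ref{lem:admissible}(i).

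Call $S\subset V(X_n)$ \emph{$(R,\varepsilon)$-thin} if there are probability
measures $\zeta_x$ on $B(x,10k_n)$, for $x\in S$, with
$\|\zeta_x-\zeta_y\|_1\le\varepsilon$ whenever $\dist(x,y)\le R$.

\begin{lemma}\label{lem:thin}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $R\le10k_n$, and let $\xi$ be an elementary vector supported
in an $(R,\varepsilon)$-thin set. Some $\omega\in\mathcal T$ satisfies
$|(\omega_\xi-\omega)(\rho(g)\otimes b)|\le\varepsilon\|b\|$ for $|g|\le R$.
\item[\rm(ii)] For fixed $R$ and large $n$, every set of at most $N_n^{0.9}$
vertices is $(R,4R/n)$-thin.
\item[\rm(iii)] There are numbers $\varepsilon(m,R)$, tending to zero as
$m\to\infty$, with the following property. For every $m\ge1$ and every
elementary vector $\xi$ there is a set $S$ which is
$(R,\varepsilon(m,R))$-thin for all $R$, and such that the restriction $\eta$
of $\xi$ to the complement of $S$ satisfies
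$\sum_{|g|\le k_n}|\omega_\eta(\rho(g)\otimes1)|^2\le m+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\xi_v(x)=\zeta_x(v)^{1/2}\xi(x)$ is supported in
$B(v,10k_n)$. Distinct lifts of this ball are more than $80k_n$ apart. So for
$|g|\le R$, the functional of $\xi_v$ agrees with that of a vector of the same
norm on a single lift. The sum of the latter functionals lies in $\mathcal T$.
Passing to this sum multiplies the term of a path $p$ in \eqref{eq:short} by
$\sum_v(\zeta_{p^+}(v)\zeta_{p^-}(v))^{1/2}\in[1-\varepsilon,1]$. Paths with the
same word have distinct initial vertices and distinct terminal vertices, so the
Cauchy--Schwarz inequality gives the estimate.

(ii) This is the random forest argument of \cite[\S4]{ZD2}. The
$R$-neighbourhood of the set has at most $N_n^{0.95}$ vertices. By (X2) and
Edmonds' description of the forest polytope \cite{Edm}, it has a random
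spanning forest containing each edge with probability at least $1-1/n$. Choose
a root in each tree. Walk from $x$ towards its root, and stay there on arrival.
Let $\zeta_x$ be the expected empirical measure of the first $k_n$ positions. A
geodesic of length at most $R$ between two points of the set lies in the forest
with probability at least $1-R/n$. The variation is thus at most
$2R/n+2R/k_n\le4R/n$.

(iii) For a word $w$ of length $k\in[1,k_n]$, let $I(w)$ be the set of initial
vertices of paths with word $w$, and let $O(w)$ be its $k$-neighbourhood. By
(L1), $O(w)$ is the disjoint union of the balls $B(u,k)$, $u\in I(w)$. For any
$\eta$ with $\|\eta\|\le1$, put $\nu(v)=\|\eta(v)\|^2$. Write $uw$ for the
terminal vertex of the path from $u$. The Cauchy--Schwarz inequality gives
\[
 |\Phi^{c,\sigma}_{\eta,w}(1)|^2\le\nu(O(w))
 \sum_{u\in I(w)}\frac{\nu(u)\,\nu(uw)}{\nu(B(u,k))},
\]
where terms with zero denominator are omitted. For fixed $u$ the vertices $uw$
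are distinct and lie in $B(u,k)$. Summing over $w$, we obtain
\begin{equation}\label{eq:sphere}
 \sum_{|g|=k}|\omega_\eta(\rho(g)\otimes1)|^2\le\max_{|w|=k}\nu(O(w)).
\end{equation}

For each $k\in[m,k_n]$, select words $w$ of length $k$ one at a time, as long as
some $O(w)$ has $\|\xi\|^2$-mass greater than $k^{-2}$ outside the sets already
selected for this $k$. At most $k^2$ words are selected. Let $V_k$ be the union
of their sets $I(w)$, and let $S$ be the union of all selected sets $O(w)$ for
all $k$. For the restriction $\eta$, the right side of \eqref{eq:sphere} is at
most $k^{-2}$ if $k\ge m$, and at most $1$ otherwise. This proves the bound on
the sum.

By (L1), a ball of radius $10k$ contains at most $k^2$ points of $V_k$. For
$x\in S$ put
\[
 \mu_x=\sum_{k=m}^{k_n}\ \sum_{v\in V_k\cap B(x,10k)}
 e^{(k-\dist(x,v))/\sqrt m}\,\delta_v .
\]
Then $\|\mu_x\|_1\ge1$. If $\dist(x,y)\le R$, then
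\[
 \|\mu_x-\mu_y\|_1\le(e^{R/\sqrt m}-1)\|\mu_x\|_1
 +2\sum_{k\ge m}k^2e^{(R-9k)/\sqrt m}.
\]
The last sum tends to zero as $m\to\infty$. The measures
$\zeta_x=\mu_x/\|\mu_x\|_1$ therefore show that $S$ is thin.
\end{proof}

For a set $\mathcal V$ of elementary vectors, let $\mathcal L(\mathcal V)$ be
the intersection over $n$ of the weak$^*$ closed convex hulls of the
functionals $\omega_\xi$ with $\xi\in\mathcal V$ of level at least $n$. Let
$\mathcal L$ be this set when $\mathcal V$ consists of all elementary vectors.

\begin{proposition}\label{prop:cells}
Every functional in $\mathcal L$ is admissible.
\end{proposition}

\begin{proof}
If $\xi=\xi_1+\dots+\xi_r$, then $\omega_\xi\le r\sum_i\omega_{\xi_i}$. We
apply this to each vector in an approximating net of convex combinations, and
pass to a subnet.

Let $\mathcal V_0$ consist of the elementary vectors with
$|\Delta|\Tr(T_\xi^2)\le2$, and suppose first that
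$\omega\in\mathcal L(\mathcal V_0)$. Fix $m$, and split each vector into its
restrictions to the set $S$ of Lemma~\ref{lem:thin}(iii) and to the complement
of $S$. This gives $\omega\le2\omega_m'+2\omega_m''$. Restriction does not
increase the right side of \eqref{eq:long}. So $\omega_m''$ is admissible by
Lemma~\ref{lem:admissible}(iii), with $r^2=m+4$. By \eqref{eq:hereditary},
$\omega(z\,\cdot\,)\le2\omega_m'$ for every $m$. By Lemma~\ref{lem:thin}(i) and
compactness of $\mathcal T$, a cluster point of $(\omega_m')$ lies in
$\mathcal T$. It is admissible and dominates $\frac12\omega(z\,\cdot\,)$. Hence
$\omega(z)=0$.

Now let $\omega\in\mathcal L$. Elementary vectors on relators that are not main
belong to $\mathcal V_0$. For a vector $\xi$ on a main relator, let $\xi_1$ be
its restriction to the vertices with $\|\xi(v)\|^2>N_n^{-0.9}$. Let $P$ be the
spectral projection of $T_{\xi-\xi_1}$ for $(1/J_n,\infty)$. Its rank is at
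most $J_n$. Put
\[
 \xi_2=P(\xi-\xi_1),\qquad \xi_3=(1-P)(\xi-\xi_1).
\]
On the other relators put $\xi_1=\xi_2=0$ and $\xi_3=\xi$. We obtain
$\omega\le3(\omega_1+\omega_2+\omega_3)$.

By Lemma~\ref{lem:thin}(i) and (ii), $\omega_1\in\mathcal T$. On a main relator
$\Tr(T_{\xi_3}^2)\le1/J_n$, so $\omega_3\in\mathcal L(\mathcal V_0)$. Finally,
$\xi_2$ is spread and takes values in a space of dimension at most $J_n$. By
(L4) and \eqref{eq:short}, its functional differs by at most $\|b\|/n$, on
$\rho(g)\otimes b$ with $|g|\le n$, from a convex combination of functionals of
elementary vectors on an auxiliary relator of level $n$. Thus
$\omega_2\in\mathcal L(\mathcal V_0)$ as well. All three functionals are
admissible, and so is $\omega$.
\end{proof}

\subsection{Reduction to cells}

Fix a geodesic spanning tree of the Cayley graph rooted at $1$, and let
$\gamma_x$ be its path from $x$ to $1$. Let $U_n$ be the set of $x$ such that
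$\gamma_x$ begins with a path of length $10k(C)$ in a cell $C$ of level at
least $n$. By (C2) this cell is unique, and we denote it by $C(x)$. In the
Stone--\v Cech compactification $\beta G$, with its right $G$-action, put
\[
 Z=\bigcap_n\overline{U_n},\qquad Y=\beta G\setminus ZG .
\]
Part (ii) below is a form of boundary amenability; see \cite{KOO} for related
results on graphical small cancellation groups.

\begin{lemma}\label{lem:boundary}
\leavevmode
\begin{enumerate}
\item[\rm(i)] For every $g\in G$ there is $n$ such that $C(x)=C(xg)$ whenever
$x,xg\in U_n$.
\item[\rm(ii)] There are Borel maps $\zeta_i\colon Y\to\operatorname{Prob}(G)$
with $\|\zeta_i(y)-s\zeta_i(ys)\|_1\to0$ for all $y\in Y$ and
$s\in\Sigma^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s\in\Sigma^{\pm1}$. If $\{x,xs\}$ is an edge of the spanning tree, then
$\gamma_x$ and $\gamma_{xs}$ differ by that edge, and we set $l(x)=0$.
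Otherwise, prefix this edge to the shorter path. Since the Cayley graph is
bipartite, we get two geodesics with the same endpoints. By (C3) they bound a
ladder $C_1(x),\dots,C_{l(x)}(x)$, after which they coincide. Along an
ultrafilter $y\in\beta G$, one of the following holds.
\begin{enumerate}
\item[\rm(I)] The number $l(x)$ and the levels of the ladder cells are bounded.
\item[\rm(II)] We have $l(x)\to\infty$, and for each $i$ the level of $C_i(x)$
is bounded.
\item[\rm(III)] There is a first $i$ for which the level of $C_i(x)$ tends to
infinity.
\end{enumerate}
There are only finitely many relators of each level. So in case (III), $C_i(x)$
meets both $\gamma_x$ and $\gamma_{xs}$ in paths of length at least
$48k(C_i(x))-1$ that begin at bounded distance from $x$. In particular,
$y\in ZG$.

(i) Say that a family of cells $(C_x)$ \emph{guides} $\gamma_{xg}$ along $y$
if, along $y$, its level tends to infinity, and $C_x\cap\gamma_{xg}$ begins at
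bounded distance from $x$ and has length at least $10k(C_x)-O(1)$. By (C2), two
such families agree on a set in $y$.

A family that guides $\gamma_x$ also guides $\gamma_{xs}$. This is clear in
case (I). Case (II) cannot occur, because $C_x$ would contain a side of a
ladder cell of bounded level, contrary to (C2). In case (III) the family
$(C_i(x))$ guides both paths, so it agrees with $(C_x)$. By induction on $|g|$,
a family that guides $\gamma_x$ guides $\gamma_{xg}$.

If (i) failed, the decreasing sets
$\{x\in U_n:xg\in U_n,\ C(x)\ne C(xg)\}$ would all belong to one ultrafilter.
Along it, both $(C(x))$ and $(C(xg))$ would guide $\gamma_{xg}$. This is a
contradiction.

(ii) Let $\gamma_y$ be the limit of $x^{-1}\gamma_x$ along $y$. It is a finite
geodesic or a geodesic ray, and it depends continuously on $y$. Call a cell $C$
\emph{wide} for a ray if it contains a subpath of length $10k(C)$. By (C1) and
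(C2), the wide cells meet the ray in intervals with distinct initial vertices.
We order them by these vertices.

If $\gamma_y$ is finite, let $\zeta_i(y)$ be the point mass at its end. If it
has infinitely many wide cells, let $\zeta_i(y)$ be the average of the uniform
measures on the first $i$ of them. Otherwise let $\zeta_i(y)$ be uniform on the
first $i$ vertices of $\gamma_y$. These maps are Borel.

Let $y\in Y$. In case (I), $\gamma_y$ and $s\gamma_{ys}$ have the same end or a
common tail. Their lists of wide cells are then both finite or have a common
tail. In case (II), they are the sides of an infinite ladder, up to one initial
edge. The ladder cells are wide for both rays. By (C2), any other cell $C$
contains no side of a ladder cell, so it meets each ray in a path shorter than
$2k(C)$. Thus the two lists of wide cells coincide. In both cases the required
convergence follows.
\end{proof}

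\begin{theorem}\label{thm:groups}
The algebras $\Cr(G_t)$ and $\Cr(H_m)$ are locally reflexive.
\end{theorem}

\begin{proof}
Extend a given state on $A\tmin D$ to $\BH(\ell^2G)\tmin D$, and consider its
GNS representation. The copy of $\ell^\infty(G)=C(\beta G)$ defines a spectral
measure that commutes with $D$ and is covariant for the images $u_g$ of the
$\rho(g)$. We show that every vector is admissible. The admissible vectors form
a closed invariant subspace, so it suffices to treat the ranges of $1_Y$ and
$1_Z$.

On the range of $1_Y$, let $\mathcal Z$ be the abelian von Neumann algebra
generated by $\ell^\infty(G)$, and let $Q$ be generated by $\mathcal Z$ and the
$u_g$. As in the usual argument for amenable actions \cite{Zim}, consider
\[
 E_i(T)=\sum_g\zeta_i(\,\cdot\,)(g)\,u_gTu_g^*\qquad(T\in\mathcal Z').
\]
These maps are unital and completely positive, and they fix $Q'$. By
Lemma~\ref{lem:boundary}(ii) and dominated convergence,
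$u_sE_i(T)u_s^*-E_i(T)\to0$ strongly. A cluster point is a conditional
expectation from the injective algebra $\mathcal Z'$ onto $Q'$. Hence $Q$ is
injective, and Lemma~\ref{lem:admissible}(ii) applies.

Let $\Omega$ be a unit vector in the range of $1_Z$. Its state is a weak$^*$
limit of convex combinations of vector states on $\ell^2(G,K)$. It takes the
value $1$ on every $1_{U_n}$, so for any $n$ we may cut these vectors down to
$U_n$. Fix a finite subset of $G$, and take $n$ large as in
Lemma~\ref{lem:boundary}(i). For $g$ in this subset, the value on
$\rho(g)\otimes b$ of a vector supported in $U_n$ is the sum of the values of
its restrictions to the sets $\{x:C(x)=C\}\subset C$. Decomposing these
restrictions into elementary vectors shows that $\omega_\Omega\in\mathcal L$.
It is admissible by Proposition~\ref{prop:cells}.
\end{proof}

\section{Tensor products and finite-dimensional subspaces}

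Put $D=\prod_n\BH(\ell^2V(X_n))$. For $s\in\Sigma$, define a partial isometry
$x_s\in D$ as follows: $x_sf(u)=f(v)$ if $X_n^{c_0}$ has an edge from $u$ to
$v$ labelled $s$, and $x_sf(u)=0$ if there is no such edge. For a group
$\Gamma$ generated by $\Sigma$, put
\[
 h=\sum_{s\in\Sigma}\big(\rho(s)\otimes x_s+\rho(s)^*\otimes x_s^*\big)
 \in\Cr(\Gamma)\tmin D .
\]
Its $n$th coordinate $h_n$ is the adjacency operator of a graph on
$\Gamma\times V(X_n)$. Each component of this graph is the cover of $X_n$ to
which a closed path lifts as a closed path exactly when its word is trivial in
$\Gamma$. In particular, $\|h\|\le d$. Let $\Gamma_u\le\Gamma$ be the subgroup
of words of closed paths at $u$. In the component of $(g,u)$, the fibre over
$u$ is $g\Gamma_u\times\{u\}$.

When the components are finite, let $\omega_n$ be the state of the normalized
indicator function of one of them. By (X1),
\begin{equation}\label{eq:witness}
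 \omega_n(h)\ge d-\delta_0/2,\qquad
 \omega_n(\rho(g)\otimes1)=0\quad\text{if }g\notin\textstyle\bigcup_u\Gamma_u .
\end{equation}

\subsection{Tensor products}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
(a) The three factors are locally reflexive by Theorem~\ref{thm:groups}. Let
$\Gamma\le G_1\times G_2\times G_3$ be generated by the elements $(s,s,s)$,
$s\in\Sigma$. We show that $\Cr(\Gamma)$ is not locally reflexive.

By (C1), a closed path in $X_n^{c_0}$ has trivial word in $G_t$ exactly when it
lifts to a closed path in the main relator. So the components above are copies
of the $\Lambda_n^3$-cover associated with $a$. Each $\Gamma_u$ has order
$J_n^3$, and its nontrivial elements have length greater than $100k_n$. Let
$\omega$ be a limit of $(\omega_n)$ along a free ultrafilter. By
\eqref{eq:witness}, $\omega(h)\ge d-\delta_0/2$, and $\omega$ restricts to the
canonical trace $\tau$ on $\Cr(\Gamma)$.

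Suppose that $\Cr(\Gamma)$ is locally reflexive. The algebra
$M=\rho(\Gamma)''$ is the central summand of $\Cr(\Gamma)^{**}$ that supports
$\tau$. So $\omega$ extends to a state on $M\tmin D$ that restricts to $\tau$
on $M$. For $u\in V(X_n)$, let $e_u=J_n^{-3}\sum_{g\in\Gamma_u}\rho(g)$. The
projection $p_n=\sum_ue_u\otimes e_{uu}$ has as its range the functions that
are constant on the fibres of each component. It commutes with $h_n$. By (X3),
$(1-p_n)h_n(1-p_n)\le d-\delta_0$.

Let $q\in M$ be the supremum of the $e_u$ with $u\in V(X_n)$ and $n\ge m$. Then
\[
 \tau(q)\le\sum_{n\ge m}N_nJ_n^{-3}\le8\sum_{n\ge m}N_n^{-0.2},
\]
which tends to zero as $m\to\infty$. Let $r\in D$ be the central projection
onto the coordinates $n\ge m$, and put $p=(1-q)\otimes r$. For $n\ge m$ we have
$q\otimes1\ge p_n$. Hence $php\le d-\delta_0$ in $M\tmin D$. Since
$\omega(1\otimes r)=1$, we also have $\omega(1-p)=\tau(q)$. Therefore
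\[
 d-\delta_0/2\le\omega(h)\le\omega(php)+2d\,\tau(q)^{1/2}
 \le d-\delta_0+2d\,\tau(q)^{1/2}.
\]
This is false for large $m$.

(b) If $\Cr(G_1\times G_2)$ is locally reflexive, put
$(G',G'')=(G_1\times G_2,G_3)$. Otherwise put $(G',G'')=(G_1,G_2)$. In both
cases $\Cr(G')$ and $\Cr(G'')$ are locally reflexive and $\Cr(G'\times G'')$ is
not. Let $G=G'*G''$. Then $\Cr(G)$ is locally reflexive by
\cite[Corollary~1.3(f)]{ZD1}. As $G'$ and $G''$ are infinite, it is simple and
has a unique tracial state \cite{PS}. Its tensor square contains
$\Cr(G'\times G'')$.
\end{proof}

\subsection{Finite-dimensional subspaces}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\mathbb F$ be the free group on $\Sigma$. Let
$B\subset\prod_m\Cr(H_m)$ be generated by the unitaries
$u_w=(\rho_{H_m}(w))_m$, $w\in\mathbb F$. A shortest cycle in the Cayley graph
of $H_m$ is a geodesic bigon. By (C3), no nontrivial reduced word shorter than
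$96k_m$ is trivial in $H_m$.

Consider $h\in B\tmin D$, defined with $u_s$ in place of $\rho(s)$. Take the
state $\omega_m$ for $\Gamma=H_m$, where the groups $\Gamma_u$ are trivial, and
pull it back to $B\tmin D$. By \eqref{eq:witness}, a cluster point $\omega$
satisfies $\omega(h)\ge d-\delta_0/2$, and its restriction to $B$ is the
canonical trace of $\mathbb F$. If $B$ were locally reflexive, $\omega$ would
define a state on $\rho(\mathbb F)''\tmin D$. But there $h$ is the adjacency
operator of a forest of degree at most $d$, so its norm is at most
$2\sqrt{d-1}<20$. Hence $B$ is not locally reflexive.

Let $\alpha_m$ be the projection of $B$ into $\bigoplus_{i\le m}\Cr(H_i)$, which
is locally reflexive by Theorem~\ref{thm:groups}. Fix $R$, and let
$P=\sum_{|w|\le R}u_w\otimes b_w$ have matrix coefficients and coordinates
$P_i$. We claim that
\begin{equation}\label{eq:compare}
 \|P_{m'}\|\le\|P_m\|+\frac R{k_m-R}\sum_w\|b_w\|\qquad(m'\ge m,\ k_m>R).
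\end{equation}
The words of length at most $R$ are distinct in $H_m$, so $\|b_w\|\le\|P_m\|$.
The claim therefore shows that the inverse of $\alpha_m$ on the span of these
$u_w$ has completely bounded norm tending to $1$. The same then holds on every
finite-dimensional subspace of $B$, by perturbation.

To prove \eqref{eq:compare}, work in $H_{m'}$ and put $l=k_m-R$. Set
$F(x)=C(x)$ if $x\in U_1$, and $F(x)=\{x\}$ otherwise. Let $\zeta_x$ be the
empirical distribution of $F$ over the first $l$ vertices of $\gamma_x$, with
the vertex $1$ repeated if necessary. If $\{x,xs\}$ lies in the spanning tree,
then $\|\zeta_x-\zeta_{xs}\|_1\le2/l$. Otherwise both $\gamma_x$ and
$\gamma_{xs}$ begin with at least $48k(C_1)-1$ edges of the first ladder cell
$C_1$, and so $\zeta_x=\zeta_{xs}=\delta_{C_1}$.

For unit vectors $\xi,\eta$, and each cell or singleton $F$, put
$\xi_F(x)=\zeta_x(F)^{1/2}\xi(x)$, and define $\eta_F$ in the same way. As in
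Lemma~\ref{lem:thin}(i),
\[
 \Big|\langle P_{m'}\xi,\eta\rangle-\sum_F\langle P_{m'}\xi_F,\eta_F\rangle\Big|
 \le\frac Rl\sum_w\|b_w\| .
\]
The vectors $\xi_F$ and $\eta_F$ are supported in the $l$-neighbourhood of $F$.
The quotient map $H_{m'}\to H_m$ is isometric on $F$, by (C1). Two points of
the $k_m$-neighbourhood of $F$ with the same image are thus at distance at most
$4k_m$, and hence equal. So the quotient map is injective on this
neighbourhood, and
$|\langle P_{m'}\xi_F,\eta_F\rangle|\le\|P_m\|\,\|\xi_F\|\,\|\eta_F\|$. Summing
over $F$ proves \eqref{eq:compare}.
\end{proof}

\end{document}
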